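\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Bez}{Bez}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{On duality of GKZ hypergeometric systems over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

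\begin{abstract}
Borisov and Horja conjectured a duality between two better behaved GKZ systems, which is now known over the complex numbers. We prove it over the integers, and hence over every commutative ring. Over a field of positive characteristic, for arbitrary vectors, parameters and coefficients, we show that the pairing is non-degenerate exactly when the solution spaces are finite-dimensional. We also prove that the duality is compatible with Dwork's Frobenius at every prime.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Mirror symmetry predicts that the derived categories of the crepant resolutions of a Gorenstein toric singularity belong to one locally constant family. On complexified Grothendieck groups this family is described by two better behaved GKZ systems \cite{BH1,BH2}, one for ordinary and one for compactly supported $K$-theory. The Euler pairing corresponds to a duality between them. Both systems have integer coefficients, and our aim is to show that their duality holds over the integers, with no prime excluded.

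\medskip
Let $N$ be a lattice of rank $r\geq1$ and let $v_1,\ldots,v_n\in N$ be nonzero vectors that span $N_\R$. Let $C$ be the cone they generate and $C^\circ$ its interior. We speak of the \emph{Gorenstein case} if the $v_i$ are distinct and $\deg v_i=1$ for a linear function $\deg:N\to\Z$. In that case $\Vol(\Delta)$ denotes the normalized volume of their convex hull $\Delta$. The following is Conjecture 7.3 of \cite{BH2}.

\begin{conjecture}\label{conj}
In the Gorenstein case there are polynomials $p_{c,d}(x_1,\ldots,x_n)$, for lattice points $c\in C$ and $d\in C^\circ$, with these properties.
\begin{enumerate}
\item Almost all of them vanish.
\item The sum $\sum p_{c,d}\Phi_c\Psi_d$ is constant whenever $\Phi$ solves $bbGKZ(C,0)$ and $\Psi$ solves $bbGKZ(C^\circ,0)$.
\item The resulting pairing is non-degenerate.
\item For each projective triangulation $\Sigma$, the Gamma series identify it with the inverse of the Euler pairing of the stack $\mathbb P_\Sigma$.
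\end{enumerate}
\end{conjecture}

Borisov, Han and Wang \cite{BHW} proved this for $r=2$, along with a companion conjecture on analytic continuation. In arbitrary rank the two statements are due to Borisov and Han \cite{BHan} and to Han \cite{Han}. Reichelt, Sevenheck and Walther \cite{RSW} established a holonomic duality of the underlying $D$-modules. All of this work is over $\C$. In \cite{BHW,BHan} non-degeneracy is proved by evaluating the pairing on contour integrals or Gamma series, which cannot be reduced modulo a prime.

\medskip
Let $k$ be any commutative ring, $a\in k^n$ and $\beta\in N\otimes k$. We solve $bbGKZ(C,\beta)$ in divided power series centered at $a$, and $bbGKZ(C^\circ,-\beta)$ in such series centered at $-a$. The solution modules are the duals of two explicit $k$-modules $M$ and $M^\circ$, see Section \ref{systems}. We use the formula of Borisov and Han, written as
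\begin{equation}\label{pairing}
\langle\Phi,\Psi\rangle=\sum_{|I|=r}\Vol_I\,x_I\sum_{c\in B_I}\Phi_c(x)\,\Psi_{v_I-c}(-x).
\end{equation}
Here $x_I=\prod_{i\in I}x_i$, $v_I=\sum_{i\in I}v_i$ and $\Vol_I=|\det(v_i)_{i\in I}|$. The set $B_I$ consists of the $c\in N$ with $c+\varepsilon v\in\sum_{i\in I}(0,1)v_i$ for small $\varepsilon>0$, where $v\in C^\circ$ is a fixed generic vector. In the Gorenstein case $(-1)^{\deg d}\Psi_d(-x)$ is a solution centered at $a$, and this substitution turns \eqref{pairing} into $(-1)^r$ times the pairing of \cite{BHan}.

The value of \eqref{pairing} at $a$ is given by a tensor $P\in M\otimes M^\circ$. We call such a tensor \emph{perfect} if both modules are finitely generated and projective and the induced map $\Hom_k(M^\circ,k)\to M$ is bijective. Our main result is that in arithmetic situations finite generation is the only obstruction. It makes no assumption on $C$, $a$ or $\beta$.

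\begin{theorem}\label{mainA}
The pairing \eqref{pairing} is constant over every ring $k$. Moreover:
\begin{enumerate}
\item Let $k$ be a field of characteristic $p>0$. The pairing is non-degenerate if and only if the algebra
\begin{equation}\label{crit}
k[C\cap N]\Big/\Big(\sum_i\mu(v_i)a_i^p\,t^{v_i}-\mu(\beta)^p+\mu(\beta)\ :\ \mu\in N^\vee\Big)
\end{equation}
has finite dimension. In that case both solution spaces have this dimension. Otherwise both are infinite-dimensional.
\item Let $k$ be a Noetherian ring whose maximal ideals have positive residue characteristic, for example any ring of finite type over $\Z$. Then $P$ is perfect if and only if $M$ and $M^\circ$ are finitely generated.
\end{enumerate}
\end{theorem}

The condition on the characteristic cannot be removed, see Remark \ref{char0}. In the Gorenstein case, call $a$ \emph{non-degenerate} if the quotient of $k[C\cap N]$ by the elements $\sum_i\mu(v_i)a_it^{v_i}$ is a finite $k$-module. Over $\C$ this is Batyrev's condition \cite{Ba}, under which Conjecture \ref{conj} is understood. We obtain the following arithmetic form of the conjecture.

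\begin{theorem}\label{mainB}
Consider the Gorenstein case.
\begin{enumerate}
\item For every ring $k$, every $\beta$ and every non-degenerate $a$, the two solution modules are projective of rank $\Vol(\Delta)$ and \eqref{pairing} is a perfect pairing. Over a field of positive characteristic and for $\beta=0$, the pairing is degenerate at all other points $a$.
\item The limit of $P$ at a projective triangulation $\Sigma$ is perfect over $k$ if and only if the volumes of the maximal cones of $\Sigma$ are invertible in $k$. It is then the inverse of the orbifold Poincar\'e pairing of $\mathbb P_\Sigma$.
\item Let $\beta=0$ and let $p$ be any prime. Over the non-degenerate locus, Dwork's overconvergent Frobenius structures on the two systems multiply the pairing by $p^r$.
\end{enumerate}
\end{theorem}

The key step is a congruence modulo $p$, Proposition \ref{congruence}. It shows that $P$ is, up to sign, a diagonal block of the Bezoutian of the $p$-curvatures of the Euler operators.

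\medskip
Several ingredients come from elsewhere. Formula \eqref{pairing} was modeled in \cite{BHan} on the fan displacement rule \cite{FS}. We derive its properties from the relation satisfied by the Shintani cocycle \cite{Hill,CDG}. Bezoutians in duality theory go back to \cite{SS}, and Section \ref{bezout} is close to the theory of toric residues \cite{CCD}. The use of $p$-curvature follows \cite{Katz,OV}. Frobenius structures on GKZ systems are well known \cite{Dw1,AS,Ked,FLWZ,LZ}, and Frobenius-compatible dualities appear in \cite{Dw2} for smooth hypersurfaces and in \cite{Ber} for rigid cohomology. What is new in Theorem \ref{mainB}(3) is that the finite formula \eqref{pairing} has this property.

\medskip
Section \ref{systems} sets up the systems over a ring, and Section \ref{constant} shows that the pairing is constant. In Section \ref{bezout} we prove that toric Bezoutians are perfect. Section \ref{proofs} contains the proofs of Theorems \ref{mainA} and \ref{mainB}(1). Parts (2) and (3) of Theorem \ref{mainB} are stated precisely and proved in Sections \ref{limit} and \ref{frobenius}. Section \ref{future} lists some open questions.

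\section{Better behaved GKZ systems over a ring}\label{systems}

In this section we define the solution modules and recall the commutative algebra that we need.

\smallskip
Put $S=C\cap N$ and $S^\circ=C^\circ\cap N$. We write $t^c$ for monomials in $k[S]$ and $s^d$ for monomials in $k[S^\circ]$. Fix a basis $e_1,\ldots,e_r$ of $N$ with dual basis $\mu_1,\ldots,\mu_r$. Divided power series centered at $a$ are arbitrary sums $\sum_m b_m(x-a)^{[m]}$ with $b_m\in k$ and $m\in\Z_{\geq0}^n$. They are multiplied and differentiated as if $(x-a)^{[m]}$ were $(x-a)^m/m!$. Only constants are killed by all the $\partial_i$.

\begin{definition}
A solution of $bbGKZ(C,\beta)$ at $a$ is a family $(\Phi_c)_{c\in S}$ of such series with
\[
\partial_i\Phi_c=\Phi_{c+v_i},\qquad \sum_i\mu(v_i)x_i\partial_i\Phi_c+\mu(c-\beta)\Phi_c=0
\]
for all $i$, $c$ and $\mu\in N^\vee$. For $bbGKZ(C^\circ,\beta)$ the index runs over $S^\circ$.
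\end{definition}

Let $\theta_j$ multiply the monomial with exponent $c$ by $\mu_j(c)$. Put $f_j(t)=\sum_i\mu_j(v_i)a_it^{v_i}$ and $\beta_j=\mu_j(\beta)$, and define
\begin{align*}
\nabla_j&=\theta_j-\beta_j+f_j(t),& M&=k[S]\Big/\sum_j\nabla_jk[S],\\
\nabla^\circ_j&=\theta_j+\beta_j-f_j(s),& M^\circ&=k[S^\circ]\Big/\sum_j\nabla^\circ_jk[S^\circ].
\end{align*}
The operators in each row commute, so $M$ and $M^\circ$ are the top cohomology of Koszul complexes in degrees $0,\ldots,r$. Their formation commutes with base change. We denote the class of a monomial by $[c]$.

\begin{lemma}\label{solutions}
Taking constant terms identifies the solutions of $bbGKZ(C,\beta)$ at $a$ with $\Hom_k(M,k)$, and those of $bbGKZ(C^\circ,-\beta)$ at $-a$ with $\Hom_k(M^\circ,k)$.
\end{lemma}

\begin{proof}
The first equations say that $\Phi_c=\sum_m\lambda(t^{c+\sum m_iv_i})(x-a)^{[m]}$ for a linear function $\lambda$ on $k[S]$. The left hand sides $E_c$ of the second equations, for $\mu=\mu_j$, then satisfy $\partial_iE_c=E_{c+v_i}$. So they all vanish if and only if their constant terms $\lambda(\nabla_jt^c)$ do. The other system is treated in the same way.
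\end{proof}

We use three standard facts over a field $k$, see \cite[Theorem 6.3.5 and \S\S1.6, 3.5, 4.7]{BrH}. We abbreviate maximal Cohen--Macaulay to MCM.
\begin{itemize}
\item[(C1)] The ring $k[S]$ is a Cohen--Macaulay domain of dimension $r$. Its ideal $k[S^\circ]$ is a canonical module, hence MCM of rank one.
\item[(C2)] Let $V$ be an MCM module over an equidimensional affine $k$-algebra. If $y_1,\ldots,y_m$ cut out a set of codimension at least $q$, then their Koszul and \v Cech complexes on $V$ have no cohomology in degrees less than $q$.
\item[(C3)] Let $R$ be a reduced Cohen--Macaulay affine $k$-algebra of pure dimension $r$, and let $V$ be MCM of rank one on each component. If $g_1,\ldots,g_r$ cut out a finite set, then $\dim_kV/(g)V=\dim_kR/(g)$. Indeed, at each point both lengths equal the multiplicity of $(g)$.
\end{itemize}

\section{Pairing of solutions}\label{constant}

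In this section we express \eqref{pairing} through a cocycle and deduce that it is constant.

\smallskip
Fix $v\in C^\circ$ lying on no rational hyperplane. For nonzero $w\in S$ put $z_w=t^w-s^w$. For linearly independent $w_1,\ldots,w_r\in S$, let $B$ be the set of $c\in N$ with $c+\varepsilon v\in\sum_l(0,1)w_l$ for small $\varepsilon>0$, and put
\[
Z(w_1,\ldots,w_r)=\sgn\det(w_1,\ldots,w_r)\sum_{c\in B}t^cs^{w_1+\cdots+w_r-c}.
\]
For dependent vectors put $Z=0$. In each term $t^cs^d$, both $c$ and $d-\varepsilon v$ lie in $C$. Hence $Z\in\Z[S\times S^\circ]$. We also put
\[
G(w_1,\ldots,w_r)=\frac{Z(w_1,\ldots,w_r)}{z_{w_1}\cdots z_{w_r}}.
\]
This is a rational function of $u=t/s$ and is alternating in the $w_l$. It does not change when $w_l$ is replaced by $mw_l$ with $m\geq1$, because $B$ is then replaced by the union of its translates by $0,w_l,\ldots,(m-1)w_l$.

The next lemma is the Shintani cocycle relation, see \cite{Hill,CDG}.

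\begin{lemma}\label{cocycle}
For nonzero $w_0,\ldots,w_r\in S$ we have
\[
\sum_{l=0}^r(-1)^lz_{w_l}Z(w_0,\ldots,\widehat{w_l},\ldots,w_r)=0.
\]
\end{lemma}

\begin{proof}
We may assume that the vectors span $N_\R$. The numbers $h_l=(-1)^l\det(w_0,\ldots,\widehat{w_l},\ldots,w_r)$ give their unique linear relation. Let $\sigma_l$ be the cone generated by all the vectors except $w_l$. A simplicial cone is tiled by translates of its parallelepiped, so the sum equals
\[
-s^{w_0+\cdots+w_r}\prod_l(1-u^{w_l})\cdot\sum_{c\in N}\nu(c)u^c,\qquad
\nu(c)=\sum_{l:\ c+\varepsilon v\in\sigma_l}\sgn h_l .
\]
Consider the set of $b\in\R_{\geq0}^{r+1}$ with $\sum b_lw_l=c+\varepsilon v$. It is an interval in the direction $h$. Since $v$ is generic, at most one coordinate vanishes at any of its points, and its endpoints correspond to the nonzero terms of $\nu(c)$.

If $h$ has entries of both signs, the interval is empty or has two endpoints, which contribute opposite signs. Then $\nu=0$. Otherwise the interval is empty or a ray, and $\pm\nu(c)$ is the indicator of the condition $c+\varepsilon v\in\sum_l\R_{\geq0}w_l$. This cone contains the line $\R w_l$ when $h_l\neq0$, so $1-u^{w_l}$ kills the series.
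\end{proof}

Take a finite family $(w_i)$ of nonzero elements of $S$. We abbreviate $z_{w_i}$ to $z_i$, and write $Z_I$, $G_I$ and $z_I=\prod_{i\in I}z_i$ for sequences $I$ of indices. By a \emph{form} we mean an element of $\Lambda^\bullet N$ with coefficients in a field of functions of $t$ and $s$. We identify $r$-forms with functions by means of $e_1\wedge\cdots\wedge e_r$. Given one-forms $\omega_i$, put
\[
|\omega|=\sum_i\omega_i,\qquad
\Xi_J(\omega)=\sum_KG_{JK}\bigwedge_{i\in K}\omega_i,
\]
where $K$ runs over increasing sequences of length $r-|J|$. Note that $\Xi_j(\omega)$ does not involve $\omega_j$. If each $\omega_i$ is a polynomial form divisible by $z_i$, then $z_J\Xi_J(\omega)$ has polynomial coefficients supported on $S\times S^\circ$.

\begin{lemma}\label{descent}
For $J=(j_0,\ldots,j_m)$ with $0\leq m\leq r$ we have
\[
\sum_l(-1)^l\,\Xi_{J\setminus j_l}(\omega)=(-1)^m|\omega|\wedge\Xi_J(\omega).
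\]
In particular, $\Xi_\emptyset(\omega)=|\omega|\wedge\Xi_j(\omega)$ for every $j$.
\end{lemma}

\begin{proof}
For $|K|=r-m$, compare the coefficients of $\bigwedge_{i\in K}\omega_i$. Their equality is Lemma \ref{cocycle} for the sequence $JK$, divided by $z_{JK}$.
\end{proof}

Define the differential $\dd$ on forms by $\dd(t^cs^d)=t^cs^d\,(c+d)$, treating $x$ and $N$ as constants. Then $\dd G_I=0$ and $\dd z_w=z_w\,w$. So $\Xi_J(\omega)$ is closed if all the $\omega_i$ are. For the family $(v_i)$ and the closed forms $\omega_i=x_iz_i\,v_i$ we get
\begin{equation}\label{defP}
P(x):=\Xi_\emptyset(\omega)=\sum_I\Vol_Ix_I\sum_{c\in B_I}t^cs^{v_I-c}.
\end{equation}
The tensor $P\in M\otimes M^\circ$ is the class of $P(a)$.

\begin{theorem}\label{const}
The pairing \eqref{pairing} is constant. Under Lemma \ref{solutions} it is evaluation on $P$.
\end{theorem}

\begin{proof}
Work first over $\Z[x]$. The operator $D=\dd+|\omega|\wedge$ commutes with $\partial_i+z_i$. By Lemma \ref{descent} we have $P(x)=D\,\Xi_i$, and $\Xi_i$ does not depend on $x_i$. Therefore
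\[
(\partial_i+z_i)P(x)=D(z_i\Xi_i),
\]
and $z_i\Xi_i$ has coefficients in $\Z[x][S\times S^\circ]$.

Now apply the $\Z[x]$-linear map $t^cs^d\mapsto\Phi_c(x)\Psi_d(-x)$. It turns $\partial_i+z_i$ into $\partial_i$. It kills the right hand side, because each component of $D$ is the sum of an Euler operator of the first system and one of the second, in which $\beta$ cancels.
\end{proof}

\section{Toric Bezoutians}\label{bezout}

In this section $k$ is a field, and we prove a commutative counterpart of the duality.

\smallskip
Write $N=N_0\oplus N_1$ so that $C=(N_0)_\R\oplus C_1$ and $C_1$ contains no line.

\begin{lemma}\label{nonzero}
Suppose that the family $(w_i)$ contains a basis of $N_0$ and a generator of each ray of $C_1$. Let $\xi$ be a $k$-point of $\operatorname{Spec}k[S]$. Then $Z(\xi)=(Z_I|_{t=\xi})_I$ is an $r$-cocycle in the Koszul complex of the elements $s^{w_i}-\xi^{w_i}$ on $k[S^\circ]$, and it is not a coboundary.
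\end{lemma}

\begin{proof}
It is a cocycle by Lemma \ref{cocycle}. Passing to a subfamily is a map of Koszul complexes, so we may keep only the vectors named in the statement. The complex and, up to sign, the cocycle are then tensor products of factors for $N_0$ and $N_1$. The factor of $Z(\xi)$ for $N_0$ is a unit of $k[N_0]$, so it is nonzero in the top cohomology $k$. By the K\"unneth formula we may assume that $C=C_1$.

Let $d_\xi$ be the Koszul differential, and first let $\xi=0$ be the torus fixed point. Then $Z(0)_I$ equals $\sgn\det(w_i)_{i\in I}\cdot s^{w_I}$ if $v$ lies in the cone of $I$, and is zero otherwise. Here $w_I=\sum_{i\in I}w_i$. Triangulate $C$ using the $w_i$, and define a linear function on $r$-cochains by
\[
\tau(Y)=\sum_I\sgn\det(w_i)_{i\in I}\cdot(\text{coefficient of }s^{w_I}\text{ in }Y_I),
\]
where $I$ runs over the maximal cones. In $\tau(d_0Y')$, the coefficient of $s^{w_J}$ in $Y'_J$ occurs twice with opposite signs if $J$ is an interior wall. For a boundary wall this coefficient is zero, since $w_J\notin S^\circ$. So $\tau$ kills coboundaries, while $\tau(Z(0))=1$.

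For general $\xi$, choose $\mu\in N^\vee$ positive on $C\setminus0$. Give the monomial $s^d$ in the component $I$ the weight $\mu(d-w_I)$. Then $d_0$ preserves the weight and $d_\xi-d_0$ lowers it. Also $Z(0)$ has weight zero and $Z(\xi)-Z(0)$ has negative weights.

Suppose that $Z(\xi)=d_\xi Y$. If the top weight of $Y$ is positive, then its top part is $d_0$-closed of degree $r-1$. By (C2) this part equals $d_0Y'$ with $Y'$ homogeneous, and we replace $Y$ by $Y-d_\xi Y'$. After finitely many steps $Y$ has no positive weights. Taking weight zero parts now shows that $Z(0)$ is a coboundary, a contradiction.
\end{proof}

For $g_j=b_j+\sum_ib_{ji}t^{w_i}\in k[S]$, $1\leq j\leq r$, define
\[
\Bez(g)=\sum_{|I|=r}\det(b_{ji})_{i\in I}\,Z_I\in k[S\times S^\circ].
\]

\begin{proposition}\label{bez}
Put $Q=k[S]/(g)$ and $Q^\circ=k[S^\circ]/(g)k[S^\circ]$. If $Q$ is finite-dimensional, then the class of $\Bez(g)$ in $Q\otimes Q^\circ$ is perfect. It is killed by $h\otimes1-1\otimes h$ for all $h\in Q$.
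\end{proposition}

\begin{proof}
We may assume that $k$ is algebraically closed. Adding vectors with zero coefficients, we may also assume that the $w_i$ generate the monoid $S$ and satisfy the hypothesis of Lemma \ref{nonzero}.

Put $\omega_i=z_i\sum_jb_{ji}e_j$. Then $\Xi_\emptyset(\omega)=\Bez(g)$ and $|\omega|=\sum_j(g_j(t)-g_j(s))e_j$. By Lemma \ref{descent}, the element $z_i\Bez(g)=|\omega|\wedge z_i\Xi_i$ vanishes in $Q\otimes Q^\circ$. This proves the second claim.

It follows that the image of $\Hom_k(Q^\circ,k)\to Q$ is an ideal. By (C1) and (C3) we have $\dim Q=\dim Q^\circ$, so it is enough to show that this ideal is not proper. If it were, then $\Bez(g)|_{t=\xi}$ would vanish in $Q^\circ$ for some common zero $\xi$ of the $g_j$.

Put $y_i=s^{w_i}-\xi^{w_i}$, so that $g_j(s)=\sum_ib_{ji}y_i$. The matrix $(b_{ji})$ has rank $r$, because the $g_j$ cut out a nonempty set of codimension $r$. Complete it to an invertible matrix. This identifies the Koszul complex $K(y;k[S^\circ])$ with $K(g,y';k[S^\circ])$ for some further elements $y'$. By (C2), the projection of the latter onto $K(y';Q^\circ)[-r]$ is a quasi-isomorphism. It sends $Z(\xi)$ to $\Bez(g)|_{t=\xi}=0$, which contradicts Lemma \ref{nonzero}.
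\end{proof}

\section{Proof of duality}\label{proofs}

In this section we prove the duality over fields of positive characteristic, and then over other rings.

\medskip
{\bf Step 1.} Let $k$ be a field of characteristic $p$. For a derivation $\theta$ and a function $h$, Jacobson's formula reads $(\theta+h)^p=\theta^p+h^p+\theta^{p-1}(h)$. We have $\theta_j^p=\theta_j$ and $\theta_j^{p-1}(f_j)=f_j$. Hence
\begin{equation}\label{pcurv}
\nabla_j^p-\nabla_j=g_j(t),\qquad(\nabla^\circ_j)^p-\nabla_j^\circ=-g_j(s),
\end{equation}
where
\[
g_j(t)=\sum_i\mu_j(v_i)a_i^p\,t^{pv_i}-\beta_j^p+\beta_j .
\]
All these operators are linear over $R_0=k[pS]$, and $R_0/(g)$ is isomorphic to the algebra \eqref{crit}.

\begin{proposition}\label{dimension}
If $R_0/(g)$ is infinite-dimensional, then so are $M$ and $M^\circ$. Otherwise the three spaces have the same dimension, and the Koszul complexes of $\nabla$ on $k[S]$ and of $\nabla^\circ$ on $k[S^\circ]$ are exact below degree $r$.
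\end{proposition}

\begin{proof}
The algebra $R=R_0[\lambda_1,\ldots,\lambda_r]/(\lambda_j^p-\lambda_j-g_j)$ is finite \'etale of degree $p^r$ over $R_0$. So it is reduced and Cohen--Macaulay of pure dimension $r$. By \eqref{pcurv}, we can let $\lambda_j$ act on $V=k[S]$ as $\nabla_j$. This makes $V$ a finite $R$-module. It is MCM, because it is MCM over $R_0$.

Over an algebraic closure of the fraction field of $R_0$, the space $V$ has dimension $p^r$ and splits into joint eigenspaces of the $\nabla_j$. These are indexed by the $p^r$ points of the fiber of $R$. Multiplication by $t^c$ is invertible there and shifts the eigenvalues by $(\mu_j(c))_j$. It follows that all the eigenspaces are isomorphic, and hence one-dimensional. Thus $V$ has rank one on every component of $R$.

Consequently $M=V/(\lambda)V$ has the same support as $R/(\lambda)=R_0/(g)$. This gives the first claim, and the others follow from (C2) and (C3). For $k[S^\circ]$, let $\lambda_j$ act as $-\nabla_j^\circ$.
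\end{proof}

Put $D_j=\nabla_j\otimes1+1\otimes\nabla_j^\circ$ and $U_j=D_j^{p-1}-1$. These commuting operators act on $\mathcal V=k[S\times S^\circ]$ and on its localizations. By Jacobson's formula,
\[
U_jD_j=g_j(t)-g_j(s).
\]

\begin{proposition}\label{congruence}
We have
\[
U_1\cdots U_r\,P(a)\equiv\Bez(g)\quad\text{modulo }\sum_j\big(g_j(t)-g_j(s)\big)\mathcal V .
\]
\end{proposition}

\begin{proof}
Consider the \v Cech complex $\check C^m=\bigoplus_{|J|=m}\mathcal V[z_J^{-1}]$ of the elements $z_i=t^{v_i}-s^{v_i}$, with differential $\check\delta$. By (C1), $\mathcal V$ is MCM over $k[S\times S]$. The ring $k[S]$ is finite over $k[t^{v_1},\ldots,t^{v_n}]$, so the $z_i$ cut out a set of dimension $r$, and hence of codimension $r$. By (C2),
\begin{equation}\label{depth}
H^m(\check C)=0\quad\text{for }m<r.
\end{equation}

Put $\omega_i=a_iz_i\,v_i$ and $\omega_i'=a_i^pz_i^p\,v_i$. The Koszul differential of the $D_j$ is $\dd+|\omega|\wedge$, and that of the $U_jD_j$ is $|\omega'|\wedge$. We get two total complexes on $\check C^\bullet\otimes\Lambda^\bullet N$, with differentials
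\[
\check\delta+(-1)^m(\dd+|\omega|\wedge)\qquad\text{and}\qquad\check\delta+(-1)^m|\omega'|\wedge
\]
in \v Cech degree $m$. Applying $\prod_{j\in L}U_j$ to the coefficient of $\bigwedge_{j\in L}e_j$ defines a chain map $U$ from the first complex to the second.

By Lemma \ref{descent}, the collections $\Xi(\omega)=(\Xi_J(\omega))_J$ and $\Xi(\omega')$ are cocycles of degree $r$ in the first and the second complex respectively. Both have the component $(G_I)_I$ in $\check C^r\otimes\Lambda^0N$, where $U$ is the identity. So the cocycle $U\Xi(\omega)-\Xi(\omega')$ lies in \v Cech degrees less than $r$. Its component of highest \v Cech degree is $\check\delta$-closed, and by \eqref{depth} it can be removed by subtracting a coboundary. Repeating this, we find that the whole cocycle is a coboundary.

Its component in $\check C^0\otimes\Lambda^rN$ therefore lies in $\sum_jU_jD_j\mathcal V$. This component is $U_1\cdots U_rP(a)-\Xi_\emptyset(\omega')$. Finally, $z_i^p=z_{pv_i}$, and $G_I$ is the same for the families $(v_i)$ and $(pv_i)$. Hence $\Xi_\emptyset(\omega')=\Bez(g)$.
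\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}(1)]
The dimensions are given by Lemma \ref{solutions} and Proposition \ref{dimension}. The tensor $P$ has finite rank, so the pairing is degenerate when the dimensions are infinite.

Suppose that \eqref{crit} is finite-dimensional. Then so are the spaces $Q$ and $Q^\circ$ of Proposition \ref{bez}. By \eqref{pcurv} they split into joint eigenspaces $Q_\nu$ and $Q^\circ_\nu$ of the $\nabla_j$ and the $\nabla_j^\circ$, with $\nu\in\mathbb F_p^r$. The projections onto $Q_0$ and $Q_0^\circ$ identify these with $M$ and $M^\circ$.

On $Q_\nu\otimes Q^\circ_{\nu'}$ the operator $U_1\cdots U_r$ acts as $(-1)^r$ if $\nu'=-\nu$, and as zero otherwise. By Proposition \ref{congruence}, the class of $\Bez(g)$ lies in $\bigoplus_\nu Q_\nu\otimes Q^\circ_{-\nu}$, and its block for $\nu=0$ is $(-1)^rP$. Since $\Bez(g)$ is perfect, so is each of its blocks.
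\end{proof}

\begin{remark}
The proof also computes the inverse of $P$. Let $\Res:Q^\circ\to k$ be the linear function with $(1\otimes\Res)\Bez(g)=1$. By Proposition \ref{bez}, the inverse of $\Bez(g)$ is the form $\Res(hh')$. So the inverse of $P$ is the form on $M\times M^\circ$ given by
\[
(h,h')\longmapsto\Res\Big(h'\cdot\prod_j(\nabla_j^{p-1}-1)h\Big).
\]
\end{remark}

{\bf Step 2.} We now pass from fields to rings.

\begin{proof}[Proof of Theorem \ref{mainA}(2)]
Finite generation is part of being perfect. Conversely, suppose that $M$ and $M^\circ$ are finitely generated, and let $\kappa$ be the residue field of a maximal ideal. Then $M\otimes\kappa$ is finite-dimensional, so $P$ is perfect over $\kappa$ by Step 1.

Let $K$ be the Koszul complex of $\nabla$ on $k[S]$. It consists of free $k$-modules, and $K^{r-1}\to K^r$ is a presentation of $M$. Hence $\operatorname{Tor}_1^k(M,\kappa)$ is a quotient of $H^{r-1}(K\otimes\kappa)$, which vanishes by Proposition \ref{dimension}. This holds for all maximal ideals, so $M$ is projective. The same applies to $M^\circ$. The map $\Hom_k(M^\circ,k)\to M$ is thus a map of finitely generated projective modules which is bijective modulo each maximal ideal. So it is bijective.
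\end{proof}

\begin{remark}\label{char0}
Theorem \ref{mainA}(2) is false for $k=\Q$. Take $N=\Z$, $n=1$, $v_1=1$ and $a=\beta=0$. Then $M=\Q$ and $M^\circ=0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{mainB}(1)]
Non-degeneracy means that a power of each $t^{v_i}$ lies in the homogeneous ideal $(f_1,\ldots,f_r)$. This already holds over a finitely generated subring of $k$ containing the $a_i$ and the $\beta_j$. Perfectness is preserved by base change, so we may assume that $k$ has finite type over $\Z$.

Both $k[S]$ and $k[S^\circ]$ are finite over $k[t^{v_1},\ldots,t^{v_n}]$, so their quotients by the $f_j$ vanish in large degrees. The operators $\nabla_j$ and $\nabla_j^\circ$ differ from $\pm f_j$ by operators that preserve the degree. Hence every monomial of large degree is equivalent, in $M$ or $M^\circ$, to a combination of monomials of smaller degree. Both modules are finitely generated, and $P$ is perfect by Theorem \ref{mainA}(2).

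To find the rank, pass to a residue field $\kappa$ of characteristic $p$. The point $(a_i^p)$ is non-degenerate together with $a$, by base change along Frobenius. By (C1), $\kappa[S]$ is free over the polynomial ring on the $r$ elements $\sum_i\mu_j(v_i)a_i^pt^{v_i}$. Its rank is the multiplicity of the graded ring $\kappa[S]$, which is $\Vol(\Delta)$. So \eqref{crit} has dimension $\Vol(\Delta)$.

Finally, over a field of characteristic $p$ and for $\beta=0$, the algebra \eqref{crit} is the base change of $k[S]/(f_1,\ldots,f_r)$ along Frobenius. It is infinite-dimensional when $a$ is degenerate, and Theorem \ref{mainA}(1) applies.
\end{proof}

\section{Pairing between $H$ and $H^c$ over a ring}\label{limit}

In this section and the next we assume the Gorenstein case. Here we compute the limit of $P$ at a triangulation.

\smallskip
Let $\Sigma$ be a projective triangulation of $C$ whose rays are spanned by some of the $v_i$. Let $k[S]^\Sigma$ be the ring with basis $[c]$, $c\in S$, in which $[c][c']$ is $[c+c']$ if $c$ and $c'$ lie in a common cone of $\Sigma$, and is zero otherwise. Let $k[S^\circ]^\Sigma$ be the ideal spanned by $S^\circ$. With $\ell_j=\sum_{i\in\Sigma}\mu_j(v_i)[v_i]$, put
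\[
H=k[S]^\Sigma/(\ell),\qquad H^c=k[S^\circ]^\Sigma/(\ell)k[S^\circ]^\Sigma.
\]
For $k=\C$ these are the orbifold cohomology of $\mathbb P_\Sigma$ and its version with compact support, as in \cite{BH2,BHan}.

Choose a convex function $\eta$ on $C$, integral on $S$, whose domains of linearity are the maximal cones of $\Sigma$. Let $\eta_\sigma$ be the linear function that agrees with $\eta$ on the maximal cone $\sigma$.

\begin{lemma}\label{basis}
Suppose that $\Vol_\sigma$ is invertible in $k$ for all maximal cones $\sigma$. Then $H$ and $H^c$ are free of rank $\Vol(\Delta)$. There is a unique linear function $\int:H^c\to k$, vanishing outside degree $r$, with $\int[v_\sigma]=1/\Vol_\sigma$ for all maximal $\sigma$.
\end{lemma}

\begin{proof}
Assign $c\in S$ to the maximal cone that contains $c+\varepsilon v$. The points assigned to $\sigma$ form the set $B_\sigma+\sum_{i\in\sigma}\Z_{\geq0}v_i$, which is stable under adding $v_i$ for $i\in\sigma$. Let $c$ be such a point and let $i\notin\sigma$ be a ray of $\Sigma$. If $[v_i][c]\neq0$, then $c+v_i$ is assigned to a cone $\sigma'\neq\sigma$ containing $c$, and $\eta_{\sigma'}(v)<\eta_\sigma(v)$.

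Ordering the cones by $\eta_\sigma(v)$ thus filters $k[S]^\Sigma$. The subquotient for $\sigma$ is free with basis $B_\sigma$ over the polynomial ring on the $[v_i]$, $i\in\sigma$. The $\ell_j$ act on it as a system of linear coordinates, hence as a regular sequence. So $H$ has the basis $\bigsqcup_\sigma B_\sigma$. The same argument with $-v$ shows that $H^c$ has the basis $\bigsqcup_\sigma(v_\sigma-B_\sigma)$.

The only element of degree $r$ in the second basis is $[v_\sigma]$ for the cone $\sigma$ containing $v$. If $\sigma$ and $\sigma'$ share a wall $J$, multiply $[v_J]$ by $\sum_{i\in\Sigma}\mu(v_i)[v_i]$, where $\mu$ is the determinant against the vectors of $J$. This gives $\Vol_\sigma[v_\sigma]=\Vol_{\sigma'}[v_{\sigma'}]$, and the last claim follows.
\end{proof}

Choose integers $\eta_i\geq\eta(v_i)$, with equality exactly for the rays of $\Sigma$, and put $x_i=q^{\eta_i}$. Let $\mathcal L$ and $\mathcal L^\circ$ be the $\Z[q]$-spans of the elements $q^{\eta(c)}t^c$, $c\in S$, and $q^{\eta(d)}s^d$, $d\in S^\circ$. At $q=0$ they become $\Z[S]^\Sigma$ and $\Z[S^\circ]^\Sigma$, and $f_j\in\mathcal L$ becomes $\ell_j$. By convexity,
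\begin{equation}\label{convex}
q^{\eta(w_1)+\cdots+\eta(w_r)}Z(w_1,\ldots,w_r)\in\mathcal L\otimes\mathcal L^\circ .
\end{equation}
In particular $P(x)\in\mathcal L\otimes\mathcal L^\circ$. We define the \emph{limit} $P_\Sigma\in H\otimes H^c$ as the class of its value at $q=0$.

\begin{theorem}\label{limitthm}
The tensor $P_\Sigma$ is perfect if and only if all $\Vol_\sigma$ are invertible in $k$. In that case it is the inverse of the pairing $(h,h')\mapsto\int hh'$.
\end{theorem}

\begin{proof}
Suppose that $\Vol_\sigma$ vanishes in a residue field $\kappa$ of $k$. Then the $\ell_j$ are linearly dependent in the $r$-dimensional quotient ring $\kappa[\sigma\cap N]$ of $\kappa[S]^\Sigma$. So $H$ is not a finitely generated $k$-module.

Now suppose that all $\Vol_\sigma$ are invertible. Append a nonzero $w\in S$ to the family $(v_i)$, with the one-form zero. Lemma \ref{descent} gives
\[
q^{\eta(w)}z_wP(x)=|\omega|\wedge q^{\eta(w)}z_w\Xi_w,
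\]
and the last factor has coefficients in $\mathcal L\otimes\mathcal L^\circ$ by \eqref{convex}. Setting $q=0$, we get $(h\otimes1)P_\Sigma=(1\otimes h)P_\Sigma$ for all $h\in H$.

The terms of \eqref{defP} with second factor of degree $r$ are those with $c=0$, that is, with $v$ in the cone of $I$. Such a term survives at $q=0$ only if $I\in\Sigma$, which leaves $[0]\otimes\Vol_\sigma[v_\sigma]$ for a single $\sigma$. Hence $(1\otimes\int)P_\Sigma=1$, and
\[
\textstyle(1\otimes\int)\big((1\otimes h)P_\Sigma\big)=h\quad\text{for all }h\in H.
\]
As $H$ and $H^c$ are free of the same rank, this proves the theorem.
\end{proof}

\begin{remark}
Over $\C$, the tensor $P_\Sigma$ is, up to signs and Gamma factors, the leading term from which part (4) of Conjecture \ref{conj} is derived in \cite{BHan}. Theorem \ref{limitthm} is the form of that statement which makes sense over a ring.
\end{remark}

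\section{Pairing and Frobenius}\label{frobenius}

In this section $\beta=0$ and $p$ is any prime. We recall Dwork's Frobenius structures and show that they respect the pairing.

\smallskip
The degenerate points form a closed subset of $\mathbb A^n_\Z$, the image of a closed subscheme of $\operatorname{Proj}\Z[S]\times\mathbb A^n_\Z$. So every non-degenerate point of characteristic $p$ has a neighborhood $\operatorname{Spec}A$, with $A=\Z[x,1/\delta]$ and $p\nmid\delta$, over which $x$ is non-degenerate. We take $k=A$ and $a=x$. The operators $\partial_i+t^{v_i}$ and $\partial_i-s^{v_i}$ define connections on the projective modules $M$ and $M^\circ$.

Let $\ord$ be the Gauss valuation, with $\ord p=1$. Let $A^\dagger$ be the weak completion of $\Z_p[x,1/\delta]$, with $p$ inverted \cite{MW}. It has the endomorphism $\varphi:x_i\mapsto x_i^p$. It is weakly complete: it contains $\sum_mb_m$ whenever $b_m$ is a polynomial of degree $O(m+1)$ in finitely many fixed integral elements, whose coefficients have valuation at least $\epsilon m-O(1)$ for some $\epsilon>0$. We put $M^\dagger=A^\dagger\otimes M$ and $M^{\circ\dagger}=A^\dagger\otimes M^\circ$.

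The following estimate is proved by the method of \cite{Dw1,AS}.

\begin{lemma}\label{growth}
Let $\lambda$ be an $A$-linear function on $M$ or on $M^\circ$.
\begin{enumerate}
\item The element $\lambda[c]$ is a polynomial of degree $O(\deg c+1)$ divided by a power $\delta^{O(\deg c+1)}$.
\item For every $\epsilon>0$ we have $\ord\lambda[c]\geq(\frac1{p-1}-\epsilon)\deg c-O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(T,a)$ be $(S,x)$ or $(S^\circ,-x)$. We write monomials as $t^c$ in both cases, so that the module is the quotient of $A[T]$ by the images of the $\theta_j+f_j$.

(1) Fix a large $m_0$. Every $c\in T$ of degree at least $m_0$ is a sum $c_0+c_1$ with $c_0\in T$ of degree $m_0$ and $c_1\in S$. For each of the finitely many $c_0$, write $t^{c_0}=\sum f_jh_j$ with $h_j\in A[T]$ of degree $m_0-1$. Then $[c]=-\sum_j[\theta_j(h_jt^{c_1})]$. This lowers $\deg c$ by one, at a bounded cost in the degree in $x$ and the power of $\delta$. The claim follows by induction.

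(2) Let $E(y)=\exp\sum_{m\geq0}y^{p^m}/p^m\in\Z_p[[y]]^\times$ be the Artin--Hasse series. Let $\gamma$ be a root of $\sum_m y^{p^m}/p^m$ of valuation $\frac1{p-1}$, and let $\gamma_m=\sum_{l\leq m}\gamma^{p^l}/p^l$. Estimating the tail of the series gives $\ord\gamma_m\geq\frac{p^{m+1}}{p-1}-m-1$. Put
\[
\hat f_a=\sum_{m\geq0}\gamma_m\sum_i(a_it^{v_i})^{p^m}.
\]
Fix a rational $b$ with $\frac1{p-1}<b<\frac p{p-1}$. We work over a finite extension of the completion of $\Q(x)$ which contains $\gamma$ and an element $\varpi$ of valuation $b$. Let $\kappa$ be its residue field. For $b'>0$, let $L(b')$ be the Banach space of series $\sum_{c\in T}y_ct^c$ with $\ord y_c-b'\deg c\to\infty$.

The unit ball of $L(b)$ reduces to $\kappa[T]$. The operator $\frac\varpi\gamma(\theta_j+\theta_j\hat f_a)$ preserves it and reduces to $f_j$. Indeed, $\ord(\varpi/\gamma)>0$, and the term with index $m\geq1$ has valuation at least $(p^m-1)(\frac p{p-1}-b)>0$. The $f_j$ form a regular sequence on $\kappa[T]$, with quotient of dimension $\Vol(\Delta)$. The cokernel of our operators on the unit ball is therefore finitely generated, by successive approximation, and torsion free, by exactness of the reduced Koszul complex. So there are $\Vol(\Delta)$ independent continuous functions on $L(b)$ that kill the images of the $\theta_j+\theta_j\hat f_a$. The same holds with $a^{p^m}$ in place of $a$.

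Let $\psi_0$ send $t^{pc}$ to $t^c$ and all other monomials to zero, and put $\alpha_0=\psi_0\circ\prod_iE(\gamma a_it^{v_i})$. For $b'\leq b$ the product acts invertibly on $L(b'/p)$, so $\alpha_0$ maps $L(b'/p)$ continuously onto $L(b')$. The product equals $\exp(\hat f_a(t)-\hat f_{a^p}(t^p))$, which gives
\[
\alpha_0\circ(\theta_j+\theta_j\hat f_a)=p\,(\theta_j+\theta_j\hat f_{a^p})\circ\alpha_0.
\]
Pulling back $m$ times from $a^{p^m}$, we get $\Vol(\Delta)$ independent continuous functions on $L(b/p^m)$ that kill the images of the $\theta_j+\theta_j\hat f_a$.

For $l\geq1$ we have $\ord\gamma_l-\frac1{p-1}\geq p^l-1\geq p^l/2$. So if $b/p^m<1/2$, the series $\exp(\hat f_a-\gamma\sum_ia_it^{v_i})$ acts invertibly on $L(b/p^m)$. It conjugates $\theta_j+\theta_j\hat f_a$ to $\theta_j+\gamma f_j$. Since polynomials are dense, the resulting functions stay independent on polynomials. By Theorem \ref{mainB}(1), they span all linear functions on polynomials that kill the images of the $\theta_j+\gamma f_j$. One such function is $t^c\mapsto\gamma^{-\deg c}\lambda[c]$. It is thus continuous on $L(b/p^m)$ for all large $m$, which is the claim.
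\end{proof}

For $T$ equal to $S$, $S^\circ$, $S\times S$ or $S\times S^\circ$, let $\cB(T)$ be the space of series $\sum y_{l,c}x^lt^c$ over $\Q_p$, with $l\in\Z^n_{\geq0}$ and $c\in T$, such that
\[
\ord y_{l,c}\geq-\frac{\deg c}{p-1}+\epsilon(|l|+\deg c)-O(1)
\]
for some $\epsilon>0$. By Lemma \ref{growth} and weak completeness, the rule $x^lt^c\mapsto x^l\varphi^*[c]$ extends by summation to maps
\[
\rho:\ \cB(S)\to\varphi^*M^\dagger,\qquad\cB(S^\circ)\to\varphi^*M^{\circ\dagger},\qquad\cB(S\times S^\circ)\to\varphi^*(M^\dagger\otimes M^{\circ\dagger}).
\]
They kill the images of the operators $\nabla_j^\varphi$ and $\nabla_j^{\circ\varphi}$, obtained by replacing $x$ with $x^p$.

Let $\Theta(y)=\exp(y+y^p/p)$. We have $\Theta=E\cdot\prod_{m\geq2}\exp(-y^{p^m}/p^m)$. So the coefficient $\vartheta_l$ of $y^l$ in either $\Theta$ or $\Theta^{-1}$ satisfies
\begin{equation}\label{theta}
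\ord\vartheta_l\geq-\frac{(2p-1)\,l}{p^2(p-1)}=\Big(\frac{p-1}{p^2}-\frac1{p-1}\Big)l,\qquad\vartheta_l\in\Z_p\ \text{ for }l<p^2.
\end{equation}
Hence $\Theta(x_it^{v_i})$ is a unit of $\cB(S)$. Let $\psi$ send $t^{pc}$ to $(-p)^{\deg c}t^c$ and kill the other monomials. It preserves the spaces $\cB$. Put
\[
\alpha=\psi\circ\prod_i\Theta(x_it^{v_i})\ \text{ on }\cB(S),\qquad
\alpha^\circ=\psi\circ\prod_i\Theta(x_is^{v_i})^{-1}\ \text{ on }\cB(S^\circ).
\]
These become Dwork's usual operators after the substitution $t^c\mapsto\pi^{\deg c}t^c$, where $\pi^{p-1}=-p$. Differentiating $\Theta$ gives
\[
\alpha\circ\nabla_j=p\,\nabla_j^\varphi\circ\alpha,\qquad
\alpha\circ(\partial_i+t^{v_i})=(\partial_i+px_i^{p-1}t^{v_i})\circ\alpha,
\]
and likewise for $\alpha^\circ$. Therefore $[c]\mapsto\rho\alpha(t^c)$ and $[d]\mapsto\rho\alpha^\circ(s^d)$ define $A^\dagger$-linear maps
\[
F:M^\dagger\to\varphi^*M^\dagger,\qquad F^\circ:M^{\circ\dagger}\to\varphi^*M^{\circ\dagger}
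\]
that commute with the connections.

\begin{theorem}\label{frobthm}
We have $(F\otimes F^\circ)P=p^r\,\varphi^*P$. In particular, $F$ and $F^\circ$ are isomorphisms.
\end{theorem}

\begin{proof}
We use forms over the fraction field of $\cB(S\times S)$. Put
\[
\omega_i=x_iz_i\,v_i,\qquad\omega_i'=-x_i^pz_{pv_i}\,v_i,\qquad h_i=\frac{\Theta(x_it^{v_i})}{\Theta(x_is^{v_i})}.
\]
The forms are closed and divisible by $z_i$, and $\dd h_i=h_i(\omega_i-\omega_i')$. By \eqref{theta}, $h_i-1$ is divisible by $z_i$ in $\cB(S\times S)$.

We replace $\omega$ by $\omega'$ one index at a time. Let $\omega^{(j)}=(\omega'_1,\ldots,\omega'_j,\omega_{j+1},\ldots,\omega_n)$, let $h_{>j}=h_{j+1}\cdots h_n$, and let $D'=\dd+|\omega'|\wedge$. Then $D'\circ h_{>j}=h_{>j}\circ(\dd+|\omega^{(j)}|\wedge)$. The closed form $\Xi_j$ is the same for $\omega^{(j-1)}$ and $\omega^{(j)}$. So Lemma \ref{descent} gives
\[
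h_{>j-1}\,\Xi_\emptyset(\omega^{(j-1)})-h_{>j}\,\Xi_\emptyset(\omega^{(j)})=D'\big(h_{>j}(h_j-1)\,\Xi_j\big),
\]
where the form inside $D'$ has coefficients in $\cB(S\times S^\circ)$. Summing over $j$, we find that $h_1\cdots h_nP(x)-\Xi_\emptyset(\omega')$ is $D'$ of such a form. The map $\psi\otimes\psi$ sends it into the sum of the images of the $\nabla_j^\varphi\otimes1+1\otimes\nabla_j^{\circ\varphi}$, which $\rho$ kills. Thus
\[
(F\otimes F^\circ)P=\rho\,(\psi\otimes\psi)\,\Xi_\emptyset(\omega').
\]

Since $G_I$ is the same for $(v_i)$ and $(pv_i)$, we have
\[
\Xi_\emptyset(\omega')=(-1)^r\sum_I\Vol_Ix_I^p\sum_ct^cs^{pv_I-c},
\]
where $c+\varepsilon v\in\sum_{i\in I}(0,p)v_i$. The map $\psi\otimes\psi$ keeps the terms with $c\in pB_I$ and multiplies them by $(-p)^r$. The result is $p^rP(x^p)$. The last claim holds because $P$ is perfect.
\end{proof}

Together with perfectness over $\Z$, this determines the elementary divisors of Frobenius, in analogy with Mazur's theorem \cite{Ma}. Define $h^*_m$ by $\sum_{c\in S}q^{\deg c}=(1-q)^{-r}\sum_mh_m^*q^m$.

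\begin{corollary}
Let $W$ be the Witt ring of a perfect field of characteristic $p\geq r+2$, and let $a\in W^n$ be non-degenerate. Then $F$ maps the $W$-module $M_a$ into $M_{a^p}$, and $p^m$ occurs as an elementary divisor exactly $h_m^*$ times.
\end{corollary}

\begin{proof}
Filter $M_{a^p}$ and $M^\circ_{a^p}$ by degree. The $f_j$ form a regular sequence modulo $p$. So the graded pieces are free, of ranks $h^*_m$ and, by Ehrhart reciprocity, $h^*_{r-m}$.

A term $t^{c'}$ of degree $m$ in $\alpha(t^c)$ has coefficient $(-p)^m\prod_i\vartheta_{l_i}a_i^{l_i}$ with $\sum l_i\leq pm$. By \eqref{theta} its valuation is at least $m$ if $m<p$. For $m\geq p$ it is an integer not less than $p-2-\frac1{p-1}$, hence at least $r$. So the image of $F$ lies in $\sum_mp^mM_{\leq m}$, and similarly for $F^\circ$.

The colengths of these two lattices add up to $\sum_mm(h_m^*+h^*_{r-m})=r\Vol(\Delta)$. By Theorems \ref{frobthm} and \ref{mainB}(1), this is also $\ord\det F+\ord\det F^\circ$. So both inclusions are equalities.
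\end{proof}

\section{Future directions}\label{future}

Over a field of characteristic zero we have no criterion for non-degeneracy of the pairing at degenerate points, and Remark \ref{char0} shows that it must differ from Theorem \ref{mainA}. We have treated Frobenius only in the Gorenstein case with $\beta=0$, and we expect Theorem \ref{frobthm} to extend to $\beta\in N\otimes\Z_p$ after translating the cones. It would also be interesting to find a counterpart in positive characteristic of the analytic continuation theorem of \cite{Han}.

\end{document}
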